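\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\case}[2]{\medskip\noindent{\it \underline{\smash{Case #1}}, #2:}}

\begin{document}

\title[On axially symmetric stable solutions]{On axially symmetric stable solutions to semilinear elliptic equations: a short proof of 1D symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In connection with the one-phase free boundary problem, Fern\'andez-Real and Ros-Oton showed that Lipschitz, stable, axially symmetric solutions of $\Delta u=f(u)$ in $\R^n$ are 1D when $n\le5$.

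We give a one-page proof of their theorem. In dimensions $3$, $4$, and $5$ it uses one explicit weight and produces no error terms. The method also covers the case $n=6$, which they left open, and this dimension is optimal for general $f\in C^1$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns globally Lipschitz solutions of
\begin{equation}\label{pb}
\Delta u=f(u)\quad\textrm{in}\quad\R^n,
\end{equation}
with $f\in C^1(\R)$, and the question of whether they are one-dimensional, that is, functions of $x\cdot e$ alone for some unit vector $e$.

\subsection{The model}

In combustion theory one takes $f=\frac12\beta$, where $\beta\ge0$ is a $C^1$ function with support $[0,1]$ and integral one. Equation \eqref{pb} then describes the inner structure of a thin flame front. At large scales the front becomes the free boundary in the one-phase problem of Alt and Caffarelli,
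\begin{equation}\label{onephase}
u\ge0,\qquad \Delta u=0\ \textrm{ in }\{u>0\},\qquad |\nabla u|=1\ \textrm{ on }\de\{u>0\};
\end{equation}
see \cite{AC81,CS05,FR19}. The solutions that one expects to observe are the stable ones.

\begin{defi}
Given a solution $u$ of \eqref{pb}, set
\[
Q(\xi,\psi):=\int_{\R^n}\left\{\nabla\xi\cdot\nabla\psi+f'(u)\,\xi\psi\right\}dx,\qquad Q(\xi):=Q(\xi,\xi).
\]
We call $u$ \emph{stable} when $Q(\xi)\ge0$ for all $\xi\in C_c^\infty(\R^n)$.
\end{defi}

\subsection{Some known results}

Minimizing cones for \eqref{onephase} are flat for $n\le4$ by \cite{CJK04,JS15}, and for $n=5,6$ by the recent preprint \cite{OAI26}, while a non-flat one exists in $\R^7$ \cite{DJ09}. Global classical stable solutions of \eqref{onephase} have been classified in $\R^3$ \cite{CFFS} and, in two recent preprints, in $\R^4$ \cite{FS26} and in $\R^5$ and $\R^6$ \cite{LZ26}.

For the semilinear equation, the planar case goes back to \cite{BCN97,GG98}. For nonlinearities of combustion type, Audrito and Serra \cite{AS22} proved that minimizers are 1D when $n\le4$.

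\subsection{Axially symmetric solutions}

Write $x=(x',x_n)\in\R^{n-1}\times\R$. A function is \emph{axially symmetric} if it depends only on
\[
s:=|x'|\qquad\textrm{and}\qquad t:=x_n.
\]
The cone in \cite{DJ09} has this symmetry. This led Fern\'andez-Real and Ros-Oton \cite{FR19} to ask whether, in the combustion model, all Lipschitz, stable, axially symmetric solutions are 1D for $n\le6$. They proved it for $n\le 5$.

Their argument, which builds on \cite{CC04,CR13}, has two parts. First, they use the singular equation satisfied by $u_s$, together with a cut-off around the axis, to obtain
\begin{equation}\label{hardy}
(n-2)\int_{\R^n}\frac{u_s^2\,\eta^2}{s^2}\,dx\le\int_{\R^n}u_s^2\,|\nabla\eta|^2\,dx
\end{equation}
for compactly supported $\eta$. Second, they take for $\eta$ a power of $s$, truncated at $s=\varepsilon$ and multiplied by a cut-off at scale $R$. They estimate the resulting errors and make them vanish by tying $\varepsilon$ to a suitable power of $R$. The case $n=2$ is quoted from the literature. This strategy was later adapted to the thin one-phase problem \cite{FR24} and to the Alt--Phillips problem \cite{KS26}.

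\subsection{Our results}

Our main purpose is to give a simpler proof of the main theorem of \cite{FR19}. As observed there, it holds for any $C^1$ nonlinearity.

\begin{thm}[\cite{FR19}]\label{thm.main}
Let $f\in C^1(\R)$ and $n\le5$. Then every stable, axially symmetric solution $u\in{\rm Lip}(\R^n)$ of \eqref{pb} is one-dimensional.
\end{thm}

We keep inequality \eqref{hardy} from \cite{FR19}, and change both the way it is proved and the way it is used.

To prove it, we add up an identity satisfied by the Cartesian derivatives $u_1,\dots,u_{n-1}$. These are $C^1$ across the axis, so we need neither an equation for $u_s$ nor a cut-off there. This is the computation of Sternberg and Zumbrun \cite{SZ98}, applied to only part of the gradient; such partial versions are used for \eqref{onephase} in \cite{FS26,LZ26}.

To use it, we note that \eqref{hardy} extends at no cost to weights that merely tend to zero at infinity. For the single weight
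\[
\eta=(1+|x|)^{-\sqrt{n-2}}
\]
the two integrands satisfy the \emph{opposite} strict inequality wherever $u_s\neq0$. Hence $u_s\equiv0$ as soon as $\nabla\eta\in L^2(\R^n)$, which is the case for $2<n<6$. This observation replaces the whole second part of the original argument. We also include a proof for $n=2$, so that only textbook facts are quoted.

The weight above just fails in $\R^6$, but a few more lines recover this case and complete the answer to the question in \cite{FR19}. We are not aware of an earlier proof.

\begin{thm}\label{thm.six}
The statement of Theorem~\ref{thm.main} is also true for $n=6$.
\end{thm}

For general $f$ it is false when $n\ge7$; see Remark~\ref{rem.sharp}.

The method applies equally to \eqref{onephase}. We call a solution \emph{classical} if $\Omega:=\{u>0\}$ is a smooth open set and $u$ is smooth in $\overline\Omega$. In this case $\nu=-\nabla u$ is the outer unit normal to $\Omega$, and $H=-u_{\nu\nu}$ is the mean curvature of $\de\Omega$. Such a solution is \emph{stable} if the second variation form of \cite[Lemma 1]{CJK04} is non-negative:
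\begin{equation}\label{Q0}
Q_0(\xi):=\int_\Omega|\nabla\xi|^2\,dx-\int_{\de\Omega}H\xi^2\,d\sigma\ge0\qquad\textrm{for all }\xi\in C^\infty_c(\R^n).
\end{equation}

\begin{thm}\label{thm.fb}
Let $n\le6$. Then every classical, stable, axially symmetric solution $u\in{\rm Lip}(\R^n)$ of \eqref{onephase} is one-dimensional.
\end{thm}

For $n\le5$ this is the second theorem of \cite{FR19}. For $n=6$ it is also contained in the much deeper classification of \cite{LZ26}, which we do not use.

\subsection{Organization of the paper}

Section~\ref{sec.2} establishes \eqref{hardy}, and Section~\ref{sec.3} deduces Theorem~\ref{thm.main} from it. The remaining two sections are not needed for that theorem: Section~\ref{sec.4} treats dimension six, and Section~\ref{sec.5} the one-phase problem.

\section{Basic properties of stable solutions}\label{sec.2}

Let $u$ be a stable Lipschitz solution of \eqref{pb}, and let $L:=\|\nabla u\|_{L^\infty(\R^n)}$. Since $f(u)$ is locally Lipschitz, $u\in C^2(\R^n)$ by Schauder theory. By mollification, $Q(\xi)\ge0$ for all Lipschitz $\xi$ with compact support.

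Each directional derivative $u_e$ is a weak solution of $\Delta u_e=f'(u)u_e$. Hence, for every Lipschitz $\eta$ with compact support,
\begin{equation}\label{jacobi}
Q(u_e\eta)=Q(u_e,u_e\eta^2)+\int_{\R^n}u_e^2|\nabla\eta|^2=\int_{\R^n}u_e^2|\nabla\eta|^2.
\end{equation}

\begin{lem}\label{lem.hardy}
Assume in addition that $u$ is axially symmetric and $n\ge3$. Then \eqref{hardy} holds for every Lipschitz function $\eta\ge0$ that tends to zero at infinity.
\end{lem}

\begin{proof}
Suppose first that $\eta$ has compact support. For $i<n$ and $s>0$ we have $u_i=u_s\omega_i$, where the functions $\omega_i:=x_i/s$ satisfy
\[
\sum_{i<n}\omega_i^2=1,\qquad\sum_{i<n}\omega_i\nabla\omega_i=0,\qquad\sum_{i<n}|\nabla\omega_i|^2=\frac{n-2}{s^2}.
\]
By the product rule, almost everywhere,
\[
\sum_{i<n}|\nabla(u_i\eta)|^2=|\nabla(u_s\eta)|^2+(n-2)\frac{u_s^2\eta^2}{s^2}.
\]
The function $\xi:=|(u_1,\dots,u_{n-1})|\,\eta=|u_s\eta|$ is Lipschitz in all of $\R^n$, and $|\nabla\xi|=|\nabla(u_s\eta)|$ almost everywhere. Adding \eqref{jacobi} over $e=e_1,\dots,e_{n-1}$ therefore gives
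\[
\int_{\R^n}u_s^2|\nabla\eta|^2=\sum_{i<n}Q(u_i\eta)=Q(\xi)+(n-2)\int_{\R^n}\frac{u_s^2\eta^2}{s^2},
\]
and \eqref{hardy} follows from $Q(\xi)\ge0$.

For general $\eta$, apply this to $(\eta-\delta)_+$ with $\delta>0$. This function has compact support and $|\nabla(\eta-\delta)_+|\le|\nabla\eta|$, so monotone convergence as $\delta\downarrow0$ gives the result.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.3}

For $n\ge3$ we only need Lemma~\ref{lem.hardy}. For $n=2$ we follow the null-sequence argument of criticality theory (see \cite{Pi07}). It relies on the following consequence of Harnack's inequality \cite[Theorem 8.20]{GT}: if $c$ is locally bounded, a locally Lipschitz weak solution $w\ge0$ of $\Delta w=cw$ in a connected open set is either positive or identically zero.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
There is nothing to prove if $n=1$.

\case{1}{dimensions $3\le n\le5$}
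Let $\alpha:=\sqrt{n-2}$ and $\eta:=(1+|x|)^{-\alpha}$, so that
\[
|\nabla\eta|^2=(n-2)\frac{\eta^2}{(1+|x|)^2}=\frac{n-2}{(1+|x|)^{2\alpha+2}}.
\]
Since $0<\alpha<2$, we have $2\alpha+2>\alpha^2+2=n$. As $|u_s|\le L$, the right-hand side of \eqref{hardy} is finite, and we may subtract it:
\[
\int_{\R^n}u_s^2\,\eta^2\left(\frac1{s^2}-\frac1{(1+|x|)^2}\right)dx\le0.
\]
The factor in parentheses is positive because $s\le|x|$. Thus $u_s\equiv0$, and $u$ depends only on $t$.

\case{2}{dimension $n=2$}
Pick a unit vector $e$ with $u_e(0)=0$, and let $w:=|u_e|$. For $R>1$, let $\eta_R$ be equal to $1$ in $B_R$, to $0$ outside $B_{R^2}$, and to $2-\log|x|/\log R$ in between. By \eqref{jacobi},
\[
Q(w\eta_R)=Q(u_e\eta_R)\le L^2\int_{\R^2}|\nabla\eta_R|^2=\frac{2\pi L^2}{\log R}.
\]
Fix $\psi\in C_c^\infty(\R^2)$. Once $B_R$ contains its support, the Cauchy--Schwarz inequality for the non-negative form $Q$ gives
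\[
Q(w,\psi)^2=Q(w\eta_R,\psi)^2\le Q(w\eta_R)\,Q(\psi)\longrightarrow0\qquad\textrm{as }R\to\infty.
\]
So $w\ge0$ is a weak solution of $\Delta w=f'(u)w$ with $w(0)=0$. Hence $w\equiv0$, and $u$ is constant in the direction $e$.
\end{proof}

\section{Proof of Theorem~\ref{thm.six}}\label{sec.4}

In $\R^6$, integrability requires an exponent $\alpha>2$. We let $\alpha\downarrow2$, as in the usual proof that Hardy's constant is sharp. The point is that the pointwise comparison used above now fails only in a thin cone around $\{t=0\}$.

\begin{proof}[Proof of Theorem~\ref{thm.six}]
Given $R>0$ and $\alpha>2$, take $\eta:=\min\{1,(R/|x|)^\alpha\}$. Then $\nabla\eta\in L^2(\R^6)$, and Lemma~\ref{lem.hardy} gives
\[
4\int_{B_R}\frac{u_s^2}{s^2}\le\int_{\R^6\setminus B_R}u_s^2\,\eta^2\left(\frac{\alpha^2}{|x|^2}-\frac4{s^2}\right).
\]
The factor in parentheses is at most $(\alpha^2-4)/|x|^2$, and it is positive only when $x/|x|$ lies in the band
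\[
\Sigma_\alpha:=\{\theta\in\mathbb S^5:\ |\theta'|>2/\alpha\}.
\]
Writing $|\Sigma_\alpha|$ for its area and using polar coordinates, we find
\[
4\int_{B_R}\frac{u_s^2}{s^2}\le L^2(\alpha^2-4)\,|\Sigma_\alpha|\,R^{2\alpha}\int_R^\infty r^{3-2\alpha}\,dr=\frac{\alpha+2}{2}\,L^2R^4\,|\Sigma_\alpha|.
\]
As $\alpha\downarrow2$ the bands shrink to the equator $\{\theta_6=0\}$, so $|\Sigma_\alpha|\to0$. Therefore $u_s\equiv0$ in $B_R$, for every $R$.
\end{proof}

\begin{rem}\label{rem.sharp}
The following radial example, of the type considered in \cite{CC04,Vi07}, shows that one cannot go further for general $f$. The Lipschitz function $u=\sqrt{1+|x|^2}$ solves \eqref{pb} for any smooth $f$ with $f(\tau)=(n-1)\tau^{-1}+\tau^{-3}$ for $\tau\ge1$. If $n\ge7$, then
\[
-|x|^2f'(u)=(1-u^{-2})(n-1+3u^{-2})\le n-1\le\frac{(n-2)^2}{4}.
\]
Hence $u$ is stable, by Hardy's inequality $\frac{(n-2)^2}{4}\int\xi^2/|x|^2\le\int|\nabla\xi|^2$. This $f$ is not of combustion type.
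\end{rem}

\section{Proof of Theorem~\ref{thm.fb}}\label{sec.5}

For $n\ge3$, the equation entered the previous proofs only through \eqref{jacobi}. The main task is thus to check that identity for the form $Q_0$.

\begin{proof}[Proof of Theorem~\ref{thm.fb}]
By extension and mollification, \eqref{Q0} holds for all Lipschitz functions on $\overline\Omega$ with compact support. Since $|\nabla u|^2$ is constant on $\de\Omega$, its gradient $-2D^2u\,\nu$ is normal there. Thus $D^2u\,\nu=u_{\nu\nu}\nu=H\nabla u$, and every directional derivative satisfies
\[
\Delta u_e=0\ \textrm{ in }\Omega,\qquad\de_\nu u_e=Hu_e\ \textrm{ on }\de\Omega.
\]
Testing with $u_e\eta^2$, for $\eta$ Lipschitz with compact support, we get
\begin{equation}\label{jacobi0}
Q_0(u_e\eta)=\int_\Omega u_e^2|\nabla\eta|^2.
\end{equation}

\case{1}{dimensions $3\le n\le6$}
With \eqref{jacobi0} in place of \eqref{jacobi}, the proof of Lemma~\ref{lem.hardy} yields \eqref{hardy} with both integrals taken over $\Omega$. This is \eqref{hardy} itself, because $\nabla u=0$ almost everywhere in $\{u=0\}$. The weights of Sections~\ref{sec.3} and~\ref{sec.4} then give $u_s=0$ almost everywhere, so the Lipschitz function $u$ depends only on $t$.

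\case{2}{dimension $n=2$}
We may assume $u\not\equiv0$. Let $D$ be a connected component of $\Omega$, and pick a unit vector $e$ such that $u_e$ vanishes at some point of $D$. The argument of Case~2 in Section~\ref{sec.3}, applied to $Q_0$ and to $\psi\in C^\infty_c(D)$, shows that $|u_e|$ is harmonic in $D$. Hence $u_e\equiv0$ in $D$. Being harmonic, $u$ then agrees in $D$ with an affine function $\ell$.

Since $\ell=0$ on $\de D$, the set $D$ is open and closed in $\{\ell>0\}$, so $D=\{\ell>0\}$. Thus either $u$ is constant, or the components of $\Omega$ are half-planes. Disjoint half-planes have parallel boundaries, and so $u$ depends only on the coordinate normal to them.
\end{proof}

\end{document}
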